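\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{ex}[teo]{Example}

\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\IH}{IH}
\newcommand{\uCH}{\underline{\mathrm{CH}}}

\title{Kazhdan--Lusztig degeneracy and projective geometries}
\author{Claude}
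\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study what a small value of the degree $d$ of the Kazhdan--Lusztig polynomial says about a matroid. We prove that every connected matroid, whatever its rank and size, becomes a projective geometry after contracting a flat of rank at most $4d(2d+1)$. If the matroid has rank $k\geq 3$ and no projective plane as a minor, then $d\geq k/10$; this covers all connected matroids that are orientable or representable in characteristic zero. In the opposite direction, a matroid of rank $k$ that needs $\kappa$ cocircuits to cover its ground set satisfies $d\leq 4(k-\kappa)$. As an application, we characterize the families of connected matroids over a prime field whose Kazhdan--Lusztig polynomials have bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Elias, Proudfoot and Wakefield \cite{EPW} attached to each matroid $\M$ a polynomial $P_\M(t)$, called its Kazhdan--Lusztig polynomial. Its coefficients are non-negative by a theorem of Braden et al.\ \cite{BHMPW}. The next question is which of them vanish, and in particular what the number
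\[ d(\M)=\deg P_\M \]
measures. For a matroid of rank $k\geq 1$ it lies between $0$ and $\lfloor\frac{k-1}{2}\rfloor$. The value $0$ is attained exactly by the modular matroids \cite[Proposition 2.14]{EPW}. Matroids attaining the other extreme are called \emph{non-degenerate}, and Gedeon et al.\ predicted a large supply of them.

\begin{conj}[{\cite[Conjecture 2.5]{GPY}}]\label{conj:gpy}
If $\M$ is regular and connected, then it is non-degenerate.
\end{conj}

Non-degeneracy can be read off from explicit formulas for families such as circuits \cite{PWY}, thagomizer matroids \cite{Gedeon} and braid matroids \cite{FL}. Vecchi \cite{Vecchi} examined its relation with modularity. Ferroni and Vecchi \cite{FV} proved it for every matroid with a free basis, and Xie and Zhang \cite{XZ} classified the degenerate sparse paving matroids.

Ferroni and Vecchi also observed that all the degenerate matroids they knew were nearly modular \cite[Section 6.2]{FV}. They asked whether the simple connected ones are just the projective geometries, and recorded Proudfoot's counterexample, which is $\mathrm{PG}(4,2)$ with one point removed. Many more examples follow from the work of Cheng and Liu \cite{CL}, who computed $P_\M$ when $\M$ is obtained by deleting a small set from a projective geometry.

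These results concern particular constructions. Our purpose is to turn the observation of Ferroni and Vecchi into theorems about arbitrary matroids, with no assumption of representability.

\subsection{Outline and main results}

Section \ref{sec:basics} fixes the notation. In Section \ref{sec:tools} we establish three lower bounds for the degree, and in Section \ref{sec:small} we combine them to prove the following stability version of the fact that $P_\M=1$ only for modular matroids. Throughout, a \emph{projective geometry} is a non-empty connected modular matroid.

\begin{teo}\label{thm:structure}
Let $\M$ be a connected matroid and let $d=d(\M)$. There is a flat $F$ of rank at most $4d(2d+1)$ such that the contraction $\M/F$ is a projective geometry.
\end{teo}

The bound depends neither on the rank nor on the size of $\M$. When large projective geometries are excluded we obtain a linear estimate.

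\begin{teo}\label{thm:linear}
Let $\M$ be a connected non-modular matroid of rank $k$, and let $\rho$ be the largest rank of a projective geometry that is a minor of $\M$. Then
\[ d(\M)\geq \frac{k}{4\rho+2}. \]
\end{teo}

\begin{cor}\label{cor:charzero}
Let $\M$ be a connected matroid of rank $k\geq 3$ with $n$ elements.
\begin{enumerate}[(a)]
\item If $\M$ has no projective plane as a minor, then $d(\M)\geq k/10$. This holds whenever $\M$ is orientable or representable in characteristic zero.
\item If $\M$ is not a projective geometry, then $d(\M)\geq k/(4\log_2(n+1)+2)$.
\end{enumerate}
\end{cor}

Thus the degree has the largest possible order of magnitude for every irreducible complex hyperplane arrangement. We are not aware of an earlier lower bound for this class that tends to infinity with the rank.

In Section \ref{sec:covers} we turn to upper bounds. Let $\kappa(\M)$ be the least number of cocircuits whose union is the ground set of $\M$.

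\begin{teo}\label{thm:upper}
Every loopless matroid $\M$ of rank $k$ satisfies $d(\M)\leq 4\,(k-\kappa(\M))$.
\end{teo}

In Section \ref{sec:prime} we show that over a prime field the two directions fit together. The answer involves the critical exponent $\crit(\M)$ of Crapo and Rota \cite{CR}.

\begin{teo}\label{thm:prime}
Let $p$ be a prime and let $\mathcal{C}$ be a family of connected matroids representable over $\mathbb{F}_p$. If one of the three quantities
\[ d(\M),\qquad \rk(\M)-\kappa(\M),\qquad \rk(\M)-\crit(\M) \]
is bounded on $\mathcal{C}$, then so are the other two.
\end{teo}

These results fall short of an exact formula for the degree. We do not expect the constants to be optimal, and we do not prove Conjecture \ref{conj:gpy}: Corollary \ref{cor:charzero} has a much weaker hypothesis, but it gives $k/10$ instead of $\lfloor\frac{k-1}{2}\rfloor$. In Section \ref{sec:final} we conjecture an exact formula for all connected matroids.

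\section{Basics and notation}\label{sec:basics}

\subsection{Matroid theory}

We follow Oxley \cite{Oxley}. All matroids are finite and loopless. Our invariants depend only on the lattice of flats, so we pass to the simplification whenever it is convenient. For flats $F\subseteq G$ of $\M$ we write $\M^G$ for the restriction, $\M_F$ for the contraction, and $\M_F^G$ for the minor whose lattice of flats is the interval $[F,G]$. We put $\crk(F)=\rk(\M)-\rk(F)$. \emph{Points}, \emph{lines} and \emph{planes} are flats of rank one, two and three. A \emph{separator} is a union of connected components.

A matroid is modular if and only if each line meets each hyperplane. The projective geometries are the matroids of rank one, the lines with at least three points, the projective planes, and the matroids $\mathrm{PG}(k-1,q)$ with $k\geq 4$; see \cite[Section 6.9]{Oxley}. We use the following classical fact twice.

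\begin{teo}[{Veblen--Young, Birkhoff; see \cite[Chapter IV]{Birkhoff}}]\label{thm:veblen}
Consider a finite set with a family of subsets of size at least two, called lines, such that any two elements lie in exactly one line. Assume Veblen's axiom: a line meeting two sides of a triangle in distinct elements also meets the third side. Call a subset a \emph{subspace} if it contains the line through any two of its elements. Then the subspaces form a modular geometric lattice. Conversely, the flats of a simple modular matroid are exactly its subspaces.
\end{teo}

Suppose that the ground sets of $\N_1,\ldots,\N_s$ pairwise meet in a single element $p$. The flats of their \emph{parallel connection} are the sets whose intersection with each $\N_i$ is a flat. If $\N$ is simple and connected, and $E_1,\ldots,E_s$ are the components of $\N_p$, then the restrictions of $\N$ to the flats $E_i\cup\{p\}$ are connected and $\N$ is their parallel connection \cite[Section 7.1]{Oxley}.

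\begin{lema}\label{lem:contract}
Let $\N$ be a simple connected matroid of rank at least two, and let $p$ be an element. There is an element $e\neq p$ such that $\N_e$ is connected.
\end{lema}

\begin{proof}
Choose $e\neq p$ so that the component $K$ of $\N_e$ containing $p$ is as large as possible. The flat $K\cup\{e\}$ of $\N$ is connected. If some $f$ lay outside it, contracting $f$ would not change the restriction to $K\cup\{e\}$, and so $f$ would be a better choice than $e$.
\end{proof}

\subsection{Kazhdan--Lusztig polynomials}

The polynomials $P_\M$ are determined by three conditions \cite[Theorem 2.2]{EPW}. We have $P_\M=1$ in rank zero, $\deg P_\M<\rk(\M)/2$ in positive rank, and
\begin{equation}\label{eq:def}
P_\M^{\rev}(t):=t^{\rk(\M)}P_\M(t^{-1})=\sum_F \chi_{\M^F}(t)\,P_{\M_F}(t),
\end{equation}
where $F$ runs over the flats and $\chi$ denotes the characteristic polynomial. Say that $f$ is \emph{palindromic of order $k$} if $t^kf(t^{-1})=f(t)$. By \cite{PXY}, the $Z$-polynomial
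\[ Z_\M(t)=\sum_F t^{\rk(F)}P_{\M_F}(t) \]
is palindromic of order $\rk(\M)$.

The polynomial $P_\M$ has constant term $1$ and is multiplicative over direct sums \cite{EPW}. We have already recalled that its coefficients are non-negative, and that it is constant exactly when $\M$ is modular. If $\M$ has odd rank $k$, let $\tau(\M)$ be the coefficient of $t^{(k-1)/2}$ in $P_\M$. Multiplicativity and the degree bound give $\tau(\M)=0$ when $\M$ is disconnected. On the other hand, $\tau(\U_{k,k+1})>0$ for the uniform matroid of rank $k$ on $k+1$ elements \cite{PWY}.

Finally, let $e$ be an element of a simple matroid $\M$ that is not a coloop. The deletion formula of Braden and Vysogorets \cite[Theorem 2.8]{BV} expresses $P_\M+tP_{\M_e}-P_{\M\smallsetminus e}$ as a sum of polynomials with non-negative coefficients. Hence
\begin{equation}\label{eq:deletion}
d(\M\smallsetminus e)\leq\max\{d(\M),\ d(\M_e)+1\}.
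\end{equation}

\section{Three lower bounds for the degree}\label{sec:tools}

\subsection{Restrictions and contractions}

Our first tool is the matroid counterpart of the inequality for toric $g$-polynomials conjectured by Kalai and proved by Braden and MacPherson \cite{BM}. We deduce it from the following facts, which are in \cite[Sections 1.2, 2 and 6]{BHMPW} and \cite{semismall}.

The augmented Chow ring $\CH(\M)$ is a finite-dimensional graded $\mathbb{Q}$-algebra with an element $y_i$ of degree one for each $i$ in the ground set. We regard it as a module over $\mathbb{Q}[y_i]$, write $\mm$ for the ideal generated by all the $y_i$, and put $\uCH(\M)=\CH(\M)/\mm\CH(\M)$. Let $F$ be a non-empty proper flat.
\begin{enumerate}[(i)]
\item The module $\IH(\M)$ is an indecomposable graded direct summand of $\CH(\M)$ containing $\CH^0(\M)=\mathbb{Q}$. The Hilbert series of $\IH(\M)/\mm\IH(\M)$ is $P_\M$.
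\item There is a homomorphism of graded algebras $\theta\colon\CH(\M^F)\to\CH(\M)$ with $\theta(y_i)=y_i$ for $i\in F$.
\item There is a homomorphism of graded algebras $\varphi^F\colon\CH(\M)\to\uCH(\M_F)\otimes\CH(\M^F)$ that sends $y_i$ to $1\otimes y_i$ if $i\in F$, and to zero otherwise.
\item The pullback $\varphi_F\colon\CH(\M)\to\CH(\M_F)$ maps $\IH(\M)$ onto $\IH(\M_F)$. Modulo $\mm$, it agrees with the component of $\varphi^F$ in $\uCH(\M_F)\otimes\CH^0(\M^F)$, as one sees on the generators.
\end{enumerate}

\begin{lema}\label{lem:product}
For every flat $F$ of $\M$ we have $d(\M)\geq d(\M^F)+d(\M_F)$.
\end{lema}

\begin{proof}
We may assume that $F$ is non-empty and proper. Let $V$ be the image of $\IH(\M_F)$ in $\uCH(\M_F)$. Since $\IH(\M_F)$ is a direct summand, $V$ has Hilbert series $P_{\M_F}$. By (iv) we can choose a graded linear map $\sigma\colon V\to\IH(\M)$ such that the component of $\varphi^F(\sigma(v))$ in $\uCH(\M_F)\otimes\CH^0(\M^F)$ is $v\otimes 1$. Put $I=\IH(\M^F)$. Choose graded module projections $\pi\colon\CH(\M)\to\IH(\M)$ and $\pi'\colon\CH(\M^F)\to I$, and a graded linear projection $\pi''\colon\uCH(\M_F)\to V$. Define
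\begin{align*}
f&\colon V\otimes I\to\IH(\M), & f(v\otimes c)&=\pi\bigl(\sigma(v)\theta(c)\bigr),\\
g&\colon \IH(\M)\to V\otimes I, & g&=(\pi''\otimes\pi')\circ\varphi^F.
\end{align*}
Both maps commute with $y_i$ for $i\in F$, and $g$ vanishes on $y_i\IH(\M)$ for $i\notin F$.

We claim that $gf$ is invertible. The module $V\otimes I$ is the direct sum of the modules $V^a\otimes I$, each of which is a sum of copies of one shift of the indecomposable module $I$. Different shifts are not isomorphic, so the maps between them lie in the radical of the graded endomorphism ring. It therefore suffices to examine the diagonal blocks of $gf$. Each block is a matrix over the local ring of degree-zero endomorphisms of $I$. The residue map of that ring is the action on $I^0=\mathbb{Q}$, and by the choice of $\sigma$ each block reduces to the identity matrix. This proves the claim.

Thus $g$ is onto, and it induces a graded surjection $\IH(\M)/\mm\IH(\M)\to V\otimes I/\mm I$. The target has Hilbert series $P_{\M_F}P_{\M^F}$.
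\end{proof}

\subsection{Truncations}

The \emph{truncation} of a matroid $\N$ of rank $k+1$ is the matroid whose bases are the independent sets of size $k$ in $\N$.

\begin{prop}\label{prop:truncation}
The truncation of any matroid of rank at least two is non-degenerate.
\end{prop}

\begin{proof}
Let $\M$ be the truncation of $\N$, and let $k=\rk(\M)$. If $k$ is even and $x$ is a point, then $\M_x$ is the truncation of $\N_x$. By Lemma \ref{lem:product} it is thus enough to treat odd $k$.

Fix a complete flag of flats $\varnothing=F_0\subset\cdots\subset F_{k+1}$ in $\N$, and put $\omega(B)=\sum_i|B\cap F_i|$. The bases of $\N$ that maximize $\omega$ are the bases of the matroid $\N'=\bigoplus_i\N_{F_{i-1}}^{F_i}$. For a basis $A$ of $\M$ let
\[ \nu(A)=\max\{\omega(B): B\supseteq A \text{ is a basis of }\N\}. \]
Murota \cite{Murota} proved that a function obtained in this way is a valuated matroid. It therefore induces a subdivision of the base polytope of $\M$ into matroid polytopes \cite{Speyer}. One face of this subdivision is spanned by the maximizers of $\nu$, which are the bases of the truncation of $\N'$. That matroid simplifies to $\U_{k,k+1}$. It is connected, so this face is a cell of full dimension.

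By Ardila and Sanchez \cite{AS}, the Kazhdan--Lusztig polynomial is valuative: $P_\M$ is the sum of the polynomials of the interior faces, each taken with sign $(-1)^{\operatorname{codim}}$. An interior face of positive codimension corresponds to a loopless disconnected matroid, on which $\tau$ vanishes. Hence $\tau(\M)$ is the sum of $\tau$ over the cells of full dimension, and $\tau(\M)\geq\tau(\U_{k,k+1})>0$.
\end{proof}

\subsection{Parallel connections}

For $a\geq1$ write
\[ \langle a\rangle=t^{-(a-1)/2}(1+t+\cdots+t^{a-1}). \]
This is the character of the irreducible $\mathfrak{sl}_2$-module of dimension $a$. By the Clebsch--Gordan rule, a product $\langle r_1+1\rangle\cdots\langle r_s+1\rangle$ is a non-negative combination of these characters. It contains $\langle1\rangle$ if and only if $R=\sum r_i$ is even and $r_i\leq R/2$ for all $i$.

The construction below imitates, at the level of polynomials, the monodromy action on nearby cycles. Let $\beta(\N)$ be Crapo's invariant, which is positive when $\N$ is connected \cite{Crapo}.

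\begin{lema}\label{lem:character}
To each matroid $\N$ of rank $k$ with a distinguished element $p$ one can assign a combination $m_\N$ of $\langle k\rangle,\langle k-2\rangle,\ldots$ with the following properties.
\begin{enumerate}[(a)]
\item It is multiplicative over parallel connections along $p$.
\item The coefficient of $\langle k\rangle$ is $\beta(\N)$. If $k$ is odd, the coefficient of $\langle1\rangle$ is $\tau(\N)$.
\item All of its coefficients are non-negative.
\end{enumerate}
\end{lema}

\begin{proof}
In this proof $G$ and $G'$ run over the flats that do not contain $p$. Define polynomials $b_\N$ recursively by
\begin{equation}\label{eq:b}
P_\N=\sum_G P_{\N^G}\,b_{\N_G}.
\end{equation}
By induction $\deg b_\N<k/2$. Write $b_\N=\sum_i b_it^i$ and $b_\N^{\rev}(t)=t^kb_\N(t^{-1})$, and set
\[ u_\N=\frac{b_\N^{\rev}-b_\N}{t-1},\qquad
m_\N=(-1)^{k-1}t^{-(k-1)/2}u_\N=(-1)^{k-1}\sum_i b_i\langle k-2i\rangle. \]

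(a) By \eqref{eq:b} and \eqref{eq:def},
\[ \sum_G\chi_{\N^G}P_{\N_G}=\sum_{G\subseteq G'}\chi_{\N^G}P_{\N_G^{G'}}\,b_{\N_{G'}}=\sum_{G'}P^{\rev}_{\N^{G'}}\,b_{\N_{G'}}. \]
Subtract this from $P_\N^{\rev}=\sum_G P^{\rev}_{\N^G}b^{\rev}_{\N_G}$, use \eqref{eq:def} again and divide by $t-1$. We obtain
\begin{equation}\label{eq:A}
\sum_{F\ni p}\frac{\chi_{\N^F}}{t-1}\,P_{\N_F}=\sum_G P^{\rev}_{\N^G}\,u_{\N_G}.
\end{equation}
Let $\N$ be the parallel connection of $\N_1$ and $\N_2$. A flat $F\ni p$ is a union of flats $F_1,F_2\ni p$ of the two parts. Its restriction is the parallel connection of the two restrictions, and its contraction is the direct sum of the two contractions. As $\chi/(t-1)$ is multiplicative over parallel connections \cite{Brylawski}, so is the left side of \eqref{eq:A}. For a flat $G=G_1\cup G_2$ that avoids $p$, the restriction is a direct sum and the contraction is a parallel connection. By induction on the rank, each term with $G\neq\varnothing$ on the right side is the product of the terms of $G_1$ and $G_2$. The remaining term gives $u_\N=u_{\N_1}u_{\N_2}$. Since $k-1$ is additive, $m_\N=m_{\N_1}m_{\N_2}$.

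(b) Setting $t=0$ in \eqref{eq:b} and applying M\"obius inversion gives $b_0=\sum_G\mu(\varnothing,G)$. This sum equals $(-1)^{k-1}\beta(\N)$; see \cite{Zaslavsky}. The terms of \eqref{eq:b} with $G\neq\varnothing$ have degree at most $(k-2)/2$, so $b_{(k-1)/2}=\tau(\N)$ when $k$ is odd.

(c) Let $a\equiv k\pmod 2$ and $\K=\mathrm{PG}(a-1,2)$. All the intervals of $\K$ are modular, so $b_\K$ is constant and $m_\K=\beta(\K)\langle a\rangle$. By (a) and (b), the value of $\tau$ on the parallel connection of $\N$ and $\K$ is $\beta(\K)$ times the coefficient of $\langle a\rangle$ in $m_\N$. Hence this coefficient is non-negative.
\end{proof}

\begin{prop}\label{prop:book}
Let $\N$ be a connected matroid of rank $R+1\geq 2$, let $x$ be a point, and let $r$ be the largest rank of a component of $\N_x$. Then
\[ d(\N)\geq\min\{R-r,\ \lfloor R/2\rfloor\}. \]
In particular, $R-r\leq 2d(\N)$.
\end{prop}

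\begin{proof}
Let $r=r_1\geq\cdots\geq r_s$ be the ranks of the components of $\N_x$. After simplifying, $\N$ is a parallel connection of connected matroids $\N_i$ of ranks $r_i+1$. If $R$ is even and every $r_i$ is at most $R/2$, then Lemma \ref{lem:character} and the Clebsch--Gordan rule give $\tau(\N)\geq\prod_i\beta(\N_i)>0$, and thus $d(\N)=R/2$.

In general, Lemma \ref{lem:contract} lets us lower $r_1$ one unit at a time by contracting points other than $x$, while $\N_1$ stays connected. By Lemma \ref{lem:product} this does not increase the degree. If $r>R-r$, we lower $r_1$ to $R-r$ and get $d(\N)\geq R-r$. If $r\leq R-r$ and $R$ is odd, we lower it by one and get $d(\N)\geq (R-1)/2$. The last assertion follows because $R-r\leq R-1\leq 2\lfloor R/2\rfloor$.
\end{proof}

When all the $\N_i$ are triangles, this recovers the non-degeneracy of the thagomizer matroids \cite{Gedeon}. Parallel connections were also studied, for a different purpose, in \cite{BV}.

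\section{Matroids of small degree}\label{sec:small}

\subsection{Reaching a modular contraction}

\begin{lema}\label{lem:minimal}
A non-modular matroid $\M$ has a non-empty flat $F$ with $\rk(F)\leq4d(\M^F)$.
\end{lema}

\begin{proof}
Let $F$ be a minimal flat whose restriction is not modular. Let $\N$ be the simplification of $\M^F$ and let $k\geq3$ be its rank. If $k=3$, then $d(\N)=1$ and we are done.

Let $k\geq4$. The planes of $\N$ are modular, so its lines satisfy Veblen's axiom. By Theorem \ref{thm:veblen}, its subspaces are the flats of a modular matroid $\widetilde{\N}$ on the same ground set. Every flat of $\N$ is a subspace, so a spanning set of $\N$ has rank at least $k$ in $\widetilde{\N}$. A proper flat $G$ of $\N$ has modular restriction, so the subspaces inside $G$ are the flats inside $G$, and the two rank functions agree on subsets of $G$. Therefore $\rk_\N=\min\{k,\rk_{\widetilde{\N}}\}$. As $\N$ is not modular, $\widetilde{\N}$ has rank greater than $k$, and $\N$ is a truncation. Proposition \ref{prop:truncation} gives $d(\N)=\lfloor\frac{k-1}{2}\rfloor\geq k/4$.
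\end{proof}

\begin{prop}\label{prop:modular}
Every matroid $\M$ has a flat $F$ of rank at most $4d(\M)$ such that $\M_F$ is modular.
\end{prop}

\begin{proof}
If $\M$ is modular, take $F=\varnothing$. Otherwise let $G$ be the flat given by Lemma \ref{lem:minimal}. By induction there is a flat $F\supseteq G$ with $\M_F$ modular and $\rk(F)-\rk(G)\leq4d(\M_G)$. Then $\rk(F)\leq 4d(\M^G)+4d(\M_G)\leq4d(\M)$ by Lemma \ref{lem:product}.
\end{proof}

This alone says little, because the contraction may fall apart. For instance, a thagomizer matroid becomes Boolean after contracting a single point. Proposition \ref{prop:book} shows that such a loss of connectivity also raises the degree.

\subsection{The proofs of Theorems \ref{thm:structure} and \ref{thm:linear}}

Let $\M$ be connected of rank $k$, and put $d=d(\M)$. Fix a flat $F$ as in Proposition \ref{prop:modular} and a complete flag
\[ \varnothing=F_0\subset F_1\subset\cdots\subset F_\ell=F,\qquad \ell\leq4d. \]
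Each $x_j=F_j\smallsetminus F_{j-1}$ is a point of $\M_{F_{j-1}}$.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We choose a component $\K_j$ of $\M_{F_j}$ for each $j$, starting with $\K_0=\M$ and stopping early if we reach a component of rank one. If $x_j$ does not lie in $\K_{j-1}$, put $\K_j=\K_{j-1}$. Otherwise, let $\K_j$ be a component of largest rank of the contraction of $\K_{j-1}$ by $x_j$.

Each $\K_j$ is the contraction of $\M$ by a flat, so $d(\K_j)\leq d$ by Lemma \ref{lem:product}. By Proposition \ref{prop:book}, the rank drops by at most $2d+1$ at each step. The last component is thus the contraction of $\M$ by a flat of rank at most $\ell(2d+1)\leq4d(2d+1)$. It either has rank one or is a component of the modular matroid $\M_F$. In both cases it is a projective geometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Since $\M$ is not modular, $\ell\geq1$. The components $E_1,\ldots,E_s$ of $\M_F$ are projective geometries, so their ranks $r_1,\ldots,r_s$ are at most $\rho$. Let $j(i)$ be the least $j$ for which $E_i$ is a separator of $\M_{F_j}$. Then $j(i)\geq1$, because $\M$ is connected. For every $j\geq j(i)$ the set $E_i$ is a separator of $\M_{F_j}$, and it carries the same matroid as it does in $\M_F$. Hence the sets
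\[ G_j=F_j\cup\bigcup_{j(i)\leq j}E_i \]
form a chain of flats from $\varnothing$ to the ground set. Put $\B_j=\M_{G_{j-1}}^{G_j}$. Lemma \ref{lem:product} gives
\begin{equation}\label{eq:sum}
d(\B_1)+\cdots+d(\B_\ell)\leq d.
\end{equation}

Contracting a separator is the same as deleting it. So $\B_j$ is the restriction of $\M_{F_{j-1}}$ to the union of $x_j$ and the sets $E_i$ with $j(i)=j$. These sets are the components of the contraction of $\B_j$ by $x_j$. In particular $\rk(\B_j)=R_j+1$, where $R_j=\sum_{j(i)=j}r_i$.

We claim that $\B_j$ is connected. Let $j(i)=j$. If the restriction of $\M_{F_{j-1}}$ to $E_i\cup x_j$ were disconnected, its components would be $E_i$ and $x_j$, and $E_i$ would have rank $r_i$ in $\M_{F_{j-1}}$. Passing from $\M_{F_j}$ to $\M_{F_{j-1}}$ raises by one both the total rank and the rank of the complement of $E_i$. So $E_i$ would already be a separator of $\M_{F_{j-1}}$, contrary to the definition of $j(i)$. Thus all the sets $E_i\cup x_j$ are connected, and the claim follows.

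Next we show that
\begin{equation}\label{eq:block}
R_j\leq 2d(\B_j)+\rho-1.
\end{equation}
This is clear if $R_j<\rho$. If $R_j=\rho$, then $\B_j$ is a connected minor of rank $\rho+1$, so it is not modular and $d(\B_j)\geq1$. If $R_j>\rho$, Proposition \ref{prop:book} gives
\[ 2d(\B_j)\geq\min\{2(R_j-\rho),\ R_j-1\}\geq R_j-\rho+1. \]
Adding up \eqref{eq:block} and using \eqref{eq:sum}, we conclude that
\[ k=\sum_{j=1}^\ell(R_j+1)\leq2d+\rho\ell\leq(4\rho+2)d. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:charzero}]
In (a) we have $\rho\leq2<k$, so $\M$ is not modular and Theorem \ref{thm:linear} applies. Orientability and representability in characteristic zero are closed under minors, and no finite projective plane has either property. For (b), a projective geometry of rank $\rho$ has at least $2^\rho-1$ points, so $\rho\leq\log_2(n+1)$.
\end{proof}

\section{Cocircuit covers and vanishing}\label{sec:covers}

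\subsection{Linear flats}

Cocircuits are complements of hyperplanes, so $\kappa(\M)$ is the least number of hyperplanes with empty intersection. We put
\[ \delta(\M)=\rk(\M)-\kappa(\M). \]
Every flat $F$ is an intersection of $\crk(F)$ hyperplanes. Hence $\delta(\M)\geq0$, and $\delta(\M)\geq1$ if some line misses some hyperplane. In a modular matroid, intersecting a flat with a hyperplane lowers its rank by at most one. Therefore $\delta(\M)=0$ if and only if $\M$ is modular.

The \emph{trace} of a hyperplane $H$ on a flat $C$ is $H\cap C$. Every hyperplane of $\M^C$ is a trace.

\begin{defi}
A flat $C$ of $\M$ is \emph{linear} if, for $1\leq j\leq3$ and all hyperplanes $H_1,\ldots,H_j$ of $\M$,
\[ \rk(C\cap H_1\cap\cdots\cap H_j)\geq\rk(C)-j. \]
\end{defi}

We will complete a linear flat to a modular matroid by adding points to $\M$. Recovering missing points from the hyperplanes that should contain them is the classical method of the embedding theorems for geometric lattices; see Kantor \cite{Kantor}.

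Let $C$ be a linear flat of a simple matroid $\M$. For a flat $G\subseteq C$, let $G^\perp$ be the set of hyperplanes of $\M^C$ that contain $G$. We call $G^\perp$ a \emph{pencil} if $G$ has corank two in $C$.

\begin{lema}\label{lem:dual}
The hyperplanes of $\M^C$, with the pencils as lines, satisfy the hypotheses of Theorem \ref{thm:veblen}. In the resulting modular lattice $\Lambda$, each $G^\perp$ is an element of rank $\rk(C)-\rk(G)$.
\end{lema}

\begin{proof}
All coranks here are taken in $C$. By linearity, two hyperplanes meet in a flat of corank two, so they lie in a unique pencil. Three hyperplanes that are not in a pencil meet in a flat $Y$ of corank three. Two flats of corank two that contain $Y$ span a hyperplane, so their pencils meet. This gives Veblen's axiom.

Clearly $G^\perp$ is a subspace. Let $G$ cover $G'$, and let $H$ be a hyperplane that contains $G'$ but not $G$. If $H'$ is another such hyperplane, then $(H\cap H')\vee G$ is a member of $G^\perp$ in the pencil through $H$ and $H'$. Thus $G'^\perp$ is the join of $G^\perp$ and $H$. The formula for the rank follows by induction on the corank.
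\end{proof}

In particular, $e^\perp$ is a coatom of $\Lambda$ for each $e\in C$. We call the other coatoms \emph{missing points}. If there are none, then every element of $\Lambda$ has the form $G^\perp$, being a meet of coatoms. In that case the lattice of flats of $\M^C$ is dual to $\Lambda$, and $\M^C$ is modular.

\begin{lema}\label{lem:extension}
Let $a$ be a missing point. There is a simple single-element extension $\M'$ of $\M$, of the same rank and with new element $e$, such that $C'=C\cup\{e\}$ is a linear flat of $\M'$ of rank $\rk(C)$ with one missing point fewer. Moreover,
\[ \delta\bigl((\M')^{C'}\bigr)\leq\delta(\M^C)\qquad\text{and}\qquad\delta\bigl((\M')^{C'}_e\bigr)\leq\delta(\M^C)-1. \]
\end{lema}

\begin{proof}
The trace of a hyperplane of $\M$ is either $C$ or a hyperplane of $\M^C$. Let $\mathcal{H}$ be the set of hyperplanes of $\M$ whose trace is $C$ or belongs to $a$.

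Let $K$ be a flat of corank two in $\M$. Suppose that two members of $\mathcal{H}$ contain $K$. Then $K\cap C$ is equal to $C$, to a member of $a$, or to the intersection of two members of $a$. As $a$ is a subspace, in each case all the hyperplanes containing $K$ belong to $\mathcal{H}$. So $\mathcal{H}$ is a linear subclass. It defines an extension $\M'$ of the same rank, in which $e$ lies in the closure of a hyperplane exactly when that hyperplane is in $\mathcal{H}$ \cite[Section 7.2]{Oxley}.

We next check that every flat $K$ of corank two lies in a member of $\mathcal{H}$. This is clear if $K\supseteq C$. Otherwise $K\cap C$ has corank one or two in $C$, and so it is covered by a flat $Y$ that is $C$ or belongs to $a$. Here we use that a coatom of the modular lattice $\Lambda$ meets every pencil. Then $K\vee Y$ is a hyperplane in $\mathcal{H}$. It follows that $\M'$ has no new hyperplanes: each of them is the closure of a hyperplane of $\M$.

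All the hyperplanes containing $C$ are in $\mathcal{H}$, so $C'$ is the closure of $C$. The element $e$ is not a loop, because $a$ is a proper subspace. It is not parallel to any $f\in C$, because $a\neq f^\perp$. Thus $\M'$ is simple. Since there are no new hyperplanes, $C'$ is linear and has the same lattice $\Lambda$, in which now $e^\perp=a$.

Finally, a family of hyperplanes of $(\M')^{C'}$ whose intersection is contained in $\{e\}$ restricts to a family of hyperplanes of $\M^C$ with empty intersection. So both $(\M')^{C'}$ and $(\M')^{C'}_e$ have $\kappa\geq\kappa(\M^C)$. Their ranks are $\rk(C)$ and $\rk(C)-1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:upper}}

\begin{prop}\label{prop:linearflat}
If $C$ is a linear flat of $\M$, then $d(\M)\leq\crk(C)+\delta(\M^C)$.
\end{prop}

\begin{proof}
We may assume that $\M$ is simple of rank $k>0$. Put $c=\crk(C)$. We use induction on $k$ and, for fixed $k$, on the number of missing points. Note that $C\smallsetminus G$ is a linear flat of $\M_G$ for every flat $G\subseteq C$.

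Suppose that $\M^C$ is not modular. Then there is a missing point, and we take $\M'$ as in Lemma \ref{lem:extension}. By induction $d(\M')\leq c+\delta(\M^C)$ and $d(\M'_e)\leq c+\delta(\M^C)-1$. The result follows from \eqref{eq:deletion}.

Suppose now that $\M^C$ is modular. We first show that
\begin{equation}\label{eq:skew}
\rk(F)-\rk(F\cap C)+d(\M_F)\leq c\qquad\text{for every flat }F\neq\varnothing.
\end{equation}
Put $G=F\cap C$ and $D=F\vee C$. Suppose that $j$ hyperplanes of $\M$ contain $F$ and that their intersection meets $D$ exactly in $F$. Their traces on $C$ then intersect in $G$, so $j\geq\rk(C)-\rk(G)$ by modularity. Hence
\[ \rk(C)-\rk(G)\leq\kappa(\M_F^D)\leq\rk(D)-\rk(F)\leq\rk(C)-\rk(G), \]
and equality holds throughout. Thus $\delta(\M_F^D)=0$, and subsets of $C\smallsetminus G$ have the same rank in $\M_F$ as in $\M_G$. The latter implies that $D\smallsetminus F$ is a linear flat of $\M_F$. Its corank is $c-\rk(F)+\rk(G)$, so \eqref{eq:skew} follows by induction.

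For flats $G\subseteq C$ define
\[ S_G=\sum_{F:\,F\cap C=G}t^{\rk(F)-\rk(G)}P_{\M_F}, \]
and define polynomials $T_G$ by the equations $S_G=\sum_{G\subseteq G'\subseteq C}T_{G'}$. By \eqref{eq:skew}, all the $S_G$ with $G\neq\varnothing$ have degree at most $c$, and so does $S_\varnothing-P_\M$. By M\"obius inversion,
\begin{equation}\label{eq:T}
\deg(T_\varnothing-P_\M)\leq c.
\end{equation}
All the intervals of $\M^C$ have Kazhdan--Lusztig polynomial $1$. Therefore, for $G\subseteq C$,
\[ Z_{\M_G}=\sum_{G\subseteq K\subseteq C}t^{\rk(K)-\rk(G)}S_K=\sum_{G\subseteq G'\subseteq C}Z_{\M_G^{G'}}\,T_{G'}. \]
The term with $G'=G$ is $T_G$. As $Z$-polynomials are palindromic, descending induction on $G$ shows that $T_G$ is palindromic of order $k-\rk(G)$. If $d(\M)>c$, then \eqref{eq:T} says that $T_\varnothing$ is a non-zero polynomial of degree $d(\M)<k/2$. Such a polynomial cannot be palindromic of order $k$. Hence $d(\M)\leq c$.
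\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Start with $C$ equal to the ground set. As long as $C$ is not linear, intersect it with $j\leq3$ hyperplanes that lower its rank by more than $j$. We end with a linear flat $C$. If $J$ hyperplanes were used in all, then $\crk(C)=J+s$, where $s$ is at least the number of steps. In particular $J\leq3s$. Since $\kappa(\M)\leq J+\kappa(\M^C)$, we have $\delta(\M)\geq s+\delta(\M^C)$. Proposition \ref{prop:linearflat} now gives
\[ d(\M)\leq J+s+\delta(\M^C)\leq4s+\delta(\M^C)\leq4\delta(\M). \qedhere \]
\end{proof}

\section{An application to matroids over prime fields}\label{sec:prime}

Let $\M$ be represented by a spanning set of non-zero vectors of $V=\mathbb{F}_q^k$. Its \emph{critical exponent} $\crit(\M)$ is the least codimension of a subspace that contains none of these vectors. It does not depend on the representation \cite{CR}. The linear spans of $\kappa(\M)$ hyperplanes with empty intersection meet in such a subspace, so $\crit(\M)\leq\kappa(\M)$.

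\begin{ex}\label{ex:bb}
Delete from $\mathrm{PG}(k-1,q)$ the points of a subspace of dimension $w<k$. For this Bose--Burton geometry, Cheng and Liu \cite[Section 2]{CL} showed that
\[ P_\M(t)=\sum_{0\leq i<k/2}\left(\binom{w}{i}_{\!q}-\binom{w}{k-i}_{\!q}\right)t^i. \]
Hence $d(\M)=\min\{w,\lfloor\frac{k-1}{2}\rfloor\}$. Taking $w=k-1$, we see that the affine geometry $\mathrm{AG}(w,q)$ has degree $\lfloor w/2\rfloor$.
\end{ex}

We also need a theorem of Furstenberg and Katznelson \cite{FK}. Given $p$, $w$ and $\varepsilon>0$, if $n$ is large enough then every subset of $\mathbb{F}_p^n$ of density at least $\varepsilon$ contains an affine subspace of dimension $w$.

\begin{proof}[Proof of Theorem \ref{thm:prime}]
By Theorem \ref{thm:upper},
\[ d(\M)\leq4(k-\kappa(\M))\leq4(k-\crit(\M)). \]
So it suffices to bound $k-\crit(\M)$ in terms of $p$ and $d=d(\M)$.

Put $s=4d(2d+1)$. Let $F$ be the flat of Theorem \ref{thm:structure}, and let $U\subseteq V$ be its span, so that $\dim U\leq s$. We may assume that $k\geq s+3$. Then $\M_F$ is a projective geometry of rank at least three represented in $V/U$. Since $\mathbb{F}_p$ has no proper subfield, it contains every point of the projective space of $V/U$. Let $X\subseteq V$ be the set of non-zero multiples of the vectors of $\M$. We have shown that $X$ meets every non-zero coset of $U$.

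Take a subspace of dimension $k-\crit(\M)$ that is disjoint from $X$. It contains a subspace $W$ with $W\cap U=0$ and $\dim W\geq k-\crit(\M)-s$. For each non-zero $v\in W$ there is $u\in U$ with $v+u\in X$, and $u\neq0$ because $W\cap X=\varnothing$. By the pigeonhole principle, a single $u$ works for at least $(|W|-1)/p^s$ vectors $v$.

Suppose that $\dim W$ is large in terms of $p$ and $d$. Then these vectors $v$ include an affine subspace $v_0+A$, where $A\subseteq W$ has dimension $2d+2$. The vectors of $X$ in $A\oplus\langle v_0+u\rangle$ are exactly those outside $A$. So $\M$ has a flat whose restriction simplifies to $\mathrm{AG}(2d+2,p)$. By Example \ref{ex:bb} this restriction has degree $d+1$, contradicting Lemma \ref{lem:product}. Hence $\dim W$ is bounded, and so is $k-\crit(\M)$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The constants}

For $w<k/2$, the matroids of Example \ref{ex:bb} have $d(\M)=\delta(\M)=w$. So the best constant in Theorem \ref{thm:upper} lies between $1$ and $4$. The circuit $\U_{k,k+1}$ shows that the rank of the flat in Theorem \ref{thm:structure} must be allowed to grow at least linearly with $d$. We do not know whether a linear bound suffices.

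\subsection{An exact formula}

Our results suggest that cocircuit covers determine the degree completely.

\begin{conj}\label{conj:exact}
If $\M$ is a connected matroid of rank $k\geq1$, then
\[ \deg P_\M=\min\left\{\left\lfloor\frac{k-1}{2}\right\rfloor,\ k-\kappa(\M)\right\}. \]
In particular, $\M$ is non-degenerate if and only if its ground set is a union of at most $\lfloor k/2\rfloor+1$ cocircuits.
\end{conj}

The conjecture holds for $k\leq4$, because $d(\M)$ and $\delta(\M)$ both vanish exactly for modular matroids. It also holds for the Bose--Burton geometries, which include Proudfoot's example, and for circuits, where $\kappa=\lfloor k/2\rfloor+1$. Theorem \ref{thm:upper} proves the inequality ``$\leq$'' up to a factor of $4$. Corollary \ref{cor:charzero} proves ``$\geq$'' up to a factor of $5$ when there is no projective plane minor, and Theorem \ref{thm:prime} proves a qualitative form of it over each prime field. We have not been able to prove, for arbitrary connected matroids, that $\delta(\M)$ is bounded by any function of $d(\M)$.

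\end{document}
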